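# Short Proofs for Deterministic Parikh Automata on Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grobler and Siebertz showed that deterministic limit Parikh automata stand out among the deterministic Parikh models on infinite words: they recognize all ω-regular languages, are closed under the Boolean operations, and have decidable decision problems. Their most involved argument shows that inclusion is $\Pi_2^P$-complete for deterministic strong reset Parikh automata. We give short proofs of both results. The upper bounds for inclusion rest on one elementary lemma about small witnesses, which also yields the $\Pi_2^P$ bound they conjectured for limit automata. One of their uniqueness claims needs a correction, since deterministic weak reset automata also recognize all ω-regular languages.

## 1 Introduction

A Parikh automaton (PA) is a finite automaton that adds up vectors along its run and tests the sum against a semi-linear set. On infinite words this test can be arranged in several ways. Guha et al. [10] introduced safety, reachability, Büchi and co-Büchi PA. Grobler, Sabellek and Siebertz [8] added reachability-regular, limit, strong reset and weak reset PA. Grobler and Siebertz [9] then compared the eight deterministic models and singled out limit PA. We prove their main result in the following form.

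**Theorem 1.** *Deterministic limit PA*

1. *are effectively closed under union, intersection and complement,*
2. *recognize a strict superclass of the ω-regular languages, and*
3. *have coNP-complete emptiness and intersection emptiness problems, an NP-complete membership problem, and $\Pi_2^P$-complete universality and inclusion problems.*

*Each of the other seven deterministic models fails to be closed under some Boolean operation, and for each of them one of the problems in (3) is undecidable. Among these seven, exactly the weak reset PA recognize all ω-regular languages.*

This differs from [9] in two places. First, [9] shows that universality and inclusion are decidable and $\Pi_2^P$-hard, and leaves completeness as a conjecture. Second, [9] asserts that no other deterministic model recognizes all ω-regular languages. With the definitions given there, this is false for weak reset PA (Lemma 8). We prove it for the remaining six models.

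We also prove the result of [9] that takes the most work there.

**Theorem 2.** *Universality and inclusion for deterministic strong reset PA are $\Pi_2^P$-complete.*

In both theorems the first automaton of an inclusion instance may be non-deterministic, so model checking of Kripke structures is covered. The following table shows where the proofs become simpler.

| Step | In [9] | Here |
|---|---|---|
| Complementing sets with $\infty$ | two explicit translations of generators | slices commute with complement |
| $\Pi_2^P$-hardness | integer expressions, two inductive constructions, an auxiliary problem | one automaton that is a path |
| Small counterexamples | Huynh's theorem, cited | a direct rounding argument |
| Intersection emptiness, limit PA | translation to Büchi PA, elimination of Ramsey quantifiers | counting the edges of a lasso |
| Inclusion, strong reset PA | four linked tests, a separate Büchi case, counter machines with nested zero tests | one product and a lemma on sums |

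Apart from textbook facts and four results on linear arithmetic stated in Section 2, we import only the hardness of two subset sum problems and the undecidability results of [10]. We use no lemma of [9]. The finer incomparability results of [9] are not treated.

### 1.1 Related work

Parikh automata are due to Klaedtke and Rueß [13]. Huynh [12] proved that a non-empty difference of two explicitly given semi-linear sets contains a vector of polynomial bit size. Chistikov and Haase [3] obtain bounds on such differences from decompositions of semi-linear sets. Lemma 11 extends Huynh's statement. Its proof needs no decomposition, and its rounding step is the classical one from Gordan's lemma.

Several other ideas are borrowed. Describing paths by flow equations is standard [20]. Lemma 15 follows the treatment of the star operator by Piskac and Kuncak [16] and by Haase and Zetzsche [11]. Lasso-shaped runs and auxiliary counters that record control information are used throughout [8, 9]. Lemma 6 merges two constructions of [9], and the underlying argument about ultimately periodic words also appears in [5]. Lemma 5 adapts the usual argument for deterministic Büchi automata [14].

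Later accounts of this subject are Grobler's dissertation [7] and the extended version of [8]. We have not compared their full texts and claim no priority for the two changes to the statement described above.

## 2 Preliminaries

### 2.1 Words and ω-regular languages

For any $W\subseteq\Sigma^*$, let $\vec W$ be the set of infinite words with infinitely many prefixes in $W$. Every ω-regular language is recognized by a deterministic parity automaton [19]. Its transitions carry priorities in $[d]=\{1,\dots,d\}$, and it accepts if the largest priority occurring infinitely often is even. Paths in a graph may repeat vertices and edges.

### 2.2 Semi-linear sets

Let $\mathbb N_\infty=\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$. For $\mathbf b\in\mathbb N_\infty^d$ and a finite $P\subseteq\mathbb N_\infty^d$, the *linear set* with base $\mathbf b$ and periods $P$ is
$$C(\mathbf b,P)=\Big\{\mathbf b+\sum_{\mathbf p\in P}z_{\mathbf p}\mathbf p \;\Big|\; z_{\mathbf p}\in\mathbb N\Big\}.$$
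A *semi-linear set* is a finite union of linear sets. As in [9], it is given by listing its bases and periods, and all numbers are written in binary. We write $\mathbf e_j$ for the $j$th unit vector.

For $D\subseteq[d]$, let $\mathbf x^D$ be $\mathbf x$ with its entries in $D$ replaced by $\infty$. The *$D$-slice* of a set $C\subseteq\mathbb N_\infty^d$ is
$$C_D=\{\mathbf x\in\mathbb N^d\mid \mathbf x^D\in C\}.$$
In particular, $C_\varnothing=C$ if $C\subseteq\mathbb N^d$.

### 2.3 Linear systems

A *system* is a conjunction of linear equations and non-strict inequalities with integer coefficients. Its variables range over $\mathbb N$, and a tuple of them is designated as the *output*. The system *defines* the set of outputs of its solutions. We use four standard facts.

- **(F1)** The semi-linear subsets of $\mathbb N^d$ are effectively the Presburger-definable ones [6].
- **(F2)** There is a polynomial $p$ with the following property [17, 21]. Every solution of a system of size $s$ is the sum of one solution and finitely many solutions of the associated homogeneous system, all over $\mathbb N$ and with entries at most $2^{p(s)}$. In particular, every solution lies componentwise above a solution of polynomial bit size.
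- **(F3)** If $\mathbf v\in\mathbb Z^d$ is not a non-negative real combination of a finite set $P\subseteq\mathbb N^d$, then some $\mathbf h\in\mathbb Z^d$ satisfies $\langle\mathbf h,\mathbf v\rangle<0$ and $\langle\mathbf h,\mathbf p\rangle\ge0$ for all $\mathbf p\in P$ (Farkas' lemma [18]).
- **(F4)** If $H\subseteq\{0,\dots,N\}^d$ with $N\geq 1$, then every vector of $C(\mathbf 0,H)$ lies in $C(\mathbf 0,H')$ for some $H'\subseteq H$ with $|H'|\le 2d\log_2(4dN)$ [4].

Let $M\subseteq\mathbb N^d$ be a set that depends on the input of a decision problem. We call $M$ *guessable* if some non-deterministic polynomial-time algorithm prints a system on each accepting branch, and $M$ is the union of the sets these systems define.

By (F2), non-emptiness and membership for guessable sets are in NP. To build a new guessable set, we may guess polynomially many bits, print systems for polynomially many guessable sets on disjoint variables, add linear constraints, and choose a new output.

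## 3 Parikh automata on infinite words

A PA of dimension $d$ is a tuple $\mathcal A=(Q,\Sigma,q_0,\Delta,F,C)$. It has finitely many states $Q$, an initial state $q_0$, accepting states $F$, finitely many transitions $\Delta\subseteq Q\times\Sigma\times\mathbb N^d\times Q$, and a semi-linear set $C\subseteq\mathbb N^d$. For limit PA we allow $C\subseteq\mathbb N_\infty^d$. The PA is *deterministic* if each state has exactly one outgoing transition for each letter.

The *value* $\rho(r)$ of a finite or infinite path $r$ is the sum of its vectors, where a divergent coordinate is $\infty$. A *run* is a path from $q_0$. Position $i\ge0$ of a run is a *hit* if its first $i$ transitions lead to $F$ and have their value in $C$. A *block* is a non-empty finite path whose last transition, and no other, has its target in $F$. A block is *good* if its value is in $C$.

A word is accepted if some infinite run $r$ on it meets the relevant condition below.

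1. *Safety:* every position is a hit.
2. *Reachability:* some position $i\ge1$ is a hit.
3. *Büchi:* infinitely many positions are hits.
4. *Co-Büchi:* all but finitely many positions are hits.
5. *Reachability-regular:* some position $i\ge1$ is a hit, and $r$ visits $F$ infinitely often.
6. *Limit:* $\rho(r)\in C$, and $r$ visits $F$ infinitely often.
7. *Strong reset:* $r$ is an infinite concatenation of good blocks.
8. *Weak reset:* $r$ can be cut into infinitely many non-empty finite paths, each of which ends in $F$ and has its value in $C$.

For limit PA we may assume $F=Q$. To achieve this, add a counter for the transitions with target in $F$, and replace $C$ by $C\times\{\infty\}$. Acceptance then just means $\rho(r)\in C$.

The *product* of two PA runs both on the same input and concatenates their vectors.

## 4 Closure Properties

We first reduce semi-linear sets with $\infty$ to ordinary ones.

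**Lemma 3.** *A set $C\subseteq\mathbb N_\infty^d$ is semi-linear if and only if all its slices are, and both directions are effective. Given a semi-linear $C$ and $D\subseteq[d]$, the slice $C_D$ is guessable.*

*Proof.* Guess a linear set $C(\mathbf b,P)$ of $C$ and the set $P'\subseteq P$ of periods that get a positive coefficient. Check that $D$ is exactly the set of coordinates in which $\mathbf b$ or some vector of $P'$ is infinite. Print the system with output $\mathbf x$ and constraints
$$z_{\mathbf p}\ge1\quad(\mathbf p\in P'),\qquad x_j=b_j+\sum_{\mathbf p\in P'}z_{\mathbf p}\,p_j\quad(j\notin D).$$
These finitely many systems together define $C_D$. So $C_D$ is guessable, and it is semi-linear by (F1).

Conversely, $C=\bigcup_D\{\mathbf x^D\mid \mathbf x\in C_D\}$, and the map $\mathbf x\mapsto\mathbf x^D$ sends $C(\mathbf b,P)$ onto $C(\mathbf b^D,P)$. ∎

**Lemma 4.** *Deterministic limit PA are effectively closed under the Boolean operations.*

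*Proof.* Assume that all states are accepting. The $D$-slice of $\mathbb N_\infty^d\setminus C$ is $\mathbb N^d\setminus C_D$, so $\mathbb N_\infty^d\setminus C$ is semi-linear by (F1) and Lemma 3. Every word has exactly one run, so replacing $C$ by this set complements the language. For intersection, take the product with the semi-linear set $C_1\times C_2$. Union follows by De Morgan's law. ∎

We turn to the other models. Let $L_{<\infty}\subseteq\{a,b\}^\omega$ consist of the words with finitely many $a$'s, and let $L_{=\infty}$ be its complement.

**Lemma 5.** *Deterministic safety, reachability, Büchi, co-Büchi, reachability-regular and strong reset PA each miss an ω-regular language. None of these models is closed under complement.*

*Proof.* The language $L_{<\infty}$ is not of the form $\vec W$. Otherwise we could successively choose $n_1,n_2,\dots$ such that $b^{n_1},\ b^{n_1}ab^{n_2},\dots$ all lie in $W$, and $\vec W$ would contain a word with infinitely many $a$'s.

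For five of the models, the recognized language is $\vec W$, where $W$ consists of the finite words whose run

- has only hits (safety),
- has a hit at a position $i\ge1$ (reachability),
- ends in a hit (Büchi),
- has a hit at a position $i\geq 1$ and ends in $F$ (reachability-regular), or
- is a concatenation of good blocks (strong reset).

These five models therefore miss $L_{<\infty}$. The complement of a deterministic co-Büchi language is $\vec W$ for the set $W$ of words whose run does not end in a hit. So this model misses $L_{=\infty}$.

An automaton with trivial counters that remembers the last letter recognizes $L_{=\infty}$ as a Büchi, reachability-regular or strong reset PA. With the other state accepting, it recognizes $L_{<\infty}$ as a co-Büchi PA. Hence these four models are not closed under complement.

Finally, deterministic safety languages are closed in the Cantor topology and deterministic reachability languages are open. The set $\{b^\omega\}$ is a safety language, its complement is a reachability language, and $\{b^\omega\}$ is not open. ∎

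The next construction gives non-closure now and undecidability later. For $R\subseteq\mathbb N^k\times\mathbb N^k$, consider words $u_0\#u_1\#u_2\#\cdots$ with $u_i\in\{a_1,\dots,a_k\}^*$, and let $\mathbf x_i$ be the vector of letter counts of $u_i$. Let $K_R$ contain those words for which $\mathbf x_0=\mathbf 0$ and $(\mathbf x_i,\mathbf x_{i+1})\in R$ for all $i$.

**Lemma 6.** *If $R$ is semi-linear, then $K_R$ is effectively an intersection of two deterministic strong reset languages. The same holds for weak reset.*

*Proof.* Let $L$ contain the words of the above shape with $(\mathbf x_{2i},\mathbf x_{2i+1})\in R$ for all $i$. A deterministic strong reset PA for $L$ counts the letters of $u_{2i}$ in its first $k$ counters and those of $u_{2i+1}$ in its last $k$ counters. It is in an accepting state exactly after every second $\#$, and its semi-linear set is $R$. Prepending a $\#$-transition with vector $\mathbf 0$, and sending other first letters to a rejecting sink, gives an automaton for $\#L$. We have $K_R=L\cap\#L$.

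For weak reset, add a counter for the transitions with target in $F$ and require it to be $1$. This forces every piece to be a block. ∎

**Corollary 7.** *Deterministic weak reset PA are not closed under intersection.*

*Proof.* A non-empty weak reset language contains an ultimately periodic word: two cuts of an accepting run occur in the same state, and the part between them can be repeated forever. For $R=\{(n,n+1)\mid n\in\mathbb N\}$, the only word in $K_R$ is $\#a\#a^2\#a^3\#\cdots$, which is not ultimately periodic. ∎

## 5 Expressiveness

By Lemma 5, only two models can recognize all ω-regular languages. Both of them do.

**Lemma 8.** *Every ω-regular language is recognized by a deterministic limit PA and by a deterministic weak reset PA. Deterministic limit PA also recognize a language that is not ω-regular.*

*Proof.* Take a deterministic parity automaton, make all states accepting, and label each transition of priority $j$ with $\mathbf e_j$.

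For the limit condition, let $C$ contain the vectors that have an infinite entry and whose last infinite entry has an even index. Each slice of $C$ is $\varnothing$ or $\mathbb N^d$, so $C$ is semi-linear by Lemma 3. It expresses the parity condition.

For the weak reset condition, start in a fresh copy of the initial state, and add a counter that only the first transition increments. Let $C$ say that this counter is $1$, or that the last non-zero entry among the other counters has an even index. A run is now accepting if and only if it can be cut so that every piece after the first has an even maximal priority.

Let $j$ be the largest priority that occurs infinitely often. In any cutting, infinitely many pieces have maximal priority $j$, so acceptance implies that $j$ is even. Conversely, if $j$ is even, let the first piece contain all occurrences of larger priorities, and cut after each later occurrence of $j$.

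Finally, $\{a^nb^nc^\omega\mid n\ge1\}$ is not ω-regular, by pumping. A deterministic limit PA recognizes it by checking the shape $a^+b^+c^\omega$ in its states and comparing two counters. ∎

In particular, a deterministic weak reset PA recognizes $L_{<\infty}$, contrary to [9, Observation 3]. The argument of Lemma 5 does not apply to this model because determinism fixes the run but not the cuts.

## 6 Decision Problems and Model Checking

*Intersection emptiness* asks whether $L(\mathcal A_1)\cap L(\mathcal A_2)=\varnothing$, and *inclusion* asks whether $L(\mathcal A_1)\subseteq L(\mathcal A_2)$. These are existential and universal model checking, respectively. A Kripke structure is the special case in which $\mathcal A_1$ has only accepting states, only zero vectors, and $C=\{\mathbf 0\}$.

Emptiness and universality arise when $\mathcal A_1$ recognizes $\Sigma^\omega$. Membership of a given word $uv^\omega$ is intersection non-emptiness with an automaton for $\{uv^\omega\}$. It thus suffices to prove lower bounds for these special cases and upper bounds for the two general problems. We begin with the negative results.

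**Lemma 9.** *For each deterministic model other than limit PA, one of emptiness, universality and intersection emptiness is undecidable.*

*Proof.* Guha et al. [10] show that emptiness is undecidable for deterministic safety and co-Büchi PA, and that universality is undecidable for deterministic reachability and Büchi PA.

Given a deterministic reachability PA, add two counters that count the transitions with target in $F$ and with source in $F$. Their difference determines whether the current state is in $F$. We can therefore move this test into the semi-linear set and make all states accepting, without changing the hits. The result is an equivalent reachability-regular PA, so universality is undecidable for that model too.

For the two reset models, let $R\subseteq\mathbb N^3\times\mathbb N^3$ be the step relation of a two-counter machine with initial configuration $\mathbf 0$. It is effectively semi-linear by (F1). The set $K_R$ is empty if and only if the machine halts, which is undecidable [15]. Now apply Lemma 6. ∎

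One automaton gives all the lower bounds.

**Lemma 10.** *For deterministic limit PA and deterministic strong reset PA, universality is $\Pi_2^P$-hard, and non-emptiness and membership are NP-hard.*

*Proof.* Given $s_1,\dots,s_m,t_1,\dots,t_n,g\in\mathbb N$ with $n\ge1$, it is $\Pi_2^P$-hard to decide whether
$$\forall I\subseteq[m]\ \ \exists J\subseteq[n]:\quad\sum_{i\in I}s_i+\sum_{j\in J}t_j=g$$
(see [1] and [2, Section 4.2]). For $m=0$ this is the NP-hard subset sum problem.

Take the alphabet $\{0,1\}$, dimension $1+n$ and states $0,\dots,m+1$, where $0$ is initial and only $m+1$ is accepting. For $i\in[m]$, letter $x$ leads from $i-1$ to $i$ with vector $(xs_i,\mathbf 0)$. Both letters lead from $m$ to $m+1$ with vector $(\sum_jt_j,1,\dots,1)$. Both letters loop on $m+1$ with vector $\mathbf 0$. Let
$$C=\{\mathbf 0\}\ \cup\ C\big((g,\mathbf 0),\ \{(0,\mathbf e_j),(t_j,\mathbf e_j)\mid j\in[n]\}\big).$$

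The first $m$ letters of a word choose a set $I$. Under either condition, the word is accepted if and only if $(\sum_{i\in I}s_i+\sum_jt_j,1,\dots,1)\in C$. A representation of this vector uses, for each $j$, exactly one period with second part $\mathbf e_j$. So the word is accepted if and only if, for some $J$,
$$\sum_{i\in I}s_i+\sum_jt_j=g+\sum_{j\notin J}t_j.$$
Hence the automaton is universal exactly for the positive instances. For $m=0$ it accepts all words or none, according to the answer. ∎

The next lemma is the core of the upper bounds for inclusion. It replaces the condition of lying outside $C_D$ by a few linear constraints, chosen to fit one given counterexample.

**Lemma 11.** *Let $S$ be a system, let $C\subseteq\mathbb N_\infty^d$ be semi-linear, and let $D\subseteq[d]$. If $S$ has a solution with output outside $C_D$, then it has one of bit size polynomial in the sizes of $S$ and $C$.*

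*Proof.* Call an object *small* if its bit size is polynomial in these sizes. Let $X_1,\dots,X_k$ be the non-empty $D$-slices of the linear sets of $C$, so that $C_D=\bigcup_iX_i$. There are small $\mathbf b_i\in\mathbb N^d$ and $P_i\subseteq\mathbb N^d$ with
$$X_i+P_i\ \subseteq\ X_i\ \subseteq\ C(\mathbf b_i,P_i).\tag{1}$$
To obtain them from the corresponding linear set, discard the periods that are infinite somewhere outside $D$. Set the $D$-entries of the base and of the remaining periods to $0$, and add the periods $\mathbf e_j$ for $j\in D$. The second inclusion holds because a discarded period cannot occur in a representation of any $\mathbf x^D$. The first holds because adding a vector of $P_i$ to $\mathbf x$ either adds an original period to $\mathbf x^D$ or leaves $\mathbf x^D$ unchanged.

Fix a solution of $S$ with output $\mathbf x\notin C_D$, and let $\boldsymbol\xi$ be the tuple of output variables. For each $i$ we add a constraint to $S$.

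*Case 1: $\mathbf x-\mathbf b_i$ is not a non-negative real combination of $P_i$.* By (F3), some integer vector $\mathbf h$ has $\langle\mathbf h,\mathbf p\rangle\ge0$ for all $\mathbf p\in P_i$ and $\langle\mathbf h,\mathbf x-\mathbf b_i\rangle<0$. We may take $\mathbf h$ small. Indeed, write $\mathbf h$ as a difference of two vectors over $\mathbb N$. Then (F2) splits it into small solutions of the inequalities $\langle\mathbf h,\mathbf p\rangle\ge0$, and one of them has a negative product with $\mathbf x-\mathbf b_i$. Add the constraint
$$\langle\mathbf h,\boldsymbol\xi-\mathbf b_i\rangle\le-1.$$

*Case 2: $\mathbf x=\mathbf b_i+\sum_{\mathbf p\in P_i}\lambda_{i,\mathbf p}\,\mathbf p$ with real $\lambda_{i,\mathbf p}\ge0$.* The integer vector $\mathbf c_i=\mathbf x-\sum_{\mathbf p}\lfloor\lambda_{i,\mathbf p}\rfloor\mathbf p$ lies between $\mathbf b_i$ and $\mathbf b_i+\sum_{\mathbf p}\mathbf p$, so it is small. With fresh variables $z_{i,\mathbf p}$, add the constraint
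$$\boldsymbol\xi=\mathbf c_i+\sum_{\mathbf p\in P_i}z_{i,\mathbf p}\,\mathbf p.$$

The extended system is small, and our solution extends to it by $z_{i,\mathbf p}=\lfloor\lambda_{i,\mathbf p}\rfloor$. By (F2), a small solution lies componentwise below this one. Let $\mathbf x'$ be its output.

In Case 1, the new inequality gives $\mathbf x'\notin C(\mathbf b_i,P_i)$, so $\mathbf x'\notin X_i$ by (1). In Case 2, no $z_{i,\mathbf p}$ has increased, so $\mathbf x-\mathbf x'$ is a sum of vectors from $P_i$. By (1), $\mathbf x'\in X_i$ would then imply $\mathbf x\in X_i$, which is false. Thus $\mathbf x'\notin C_D$. ∎

**Corollary 12.** *If $M$ is guessable, then deciding $M\not\subseteq C_D$ for given $C$ and $D$ is in $\Sigma_2^P$.*

*Proof.* Guess a system for $M$ and a solution within the bound of Lemma 11. Checking that its output is not in $C_D$ is in coNP by Lemma 3. ∎

It remains to describe the behavior of the automata by guessable sets. The *count vector* of a finite path records how often each edge is used.

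**Lemma 13.** *Given a directed multigraph and vertices $s,t$, the set of count vectors of paths from $s$ to $t$ is guessable.*

*Proof.* Guess the set $E'$ of used edges, and check that each of them is reachable from $s$ within $E'$. Require $y_e\ge1$ for $e\in E'$ and $y_e=0$ otherwise. At each vertex $v$, require that inflow minus outflow equals $[v=t]-[v=s]$, where the brackets denote truth values. By Euler's theorem, the solutions are exactly the count vectors of paths from $s$ to $t$ with edge set $E'$. ∎

The value of a path is linear in its count vector, so our systems can refer to it.

**Lemma 14.** *For limit PA $\mathcal A_1,\mathcal A_2$, intersection non-emptiness is in NP. If $\mathcal A_2$ is deterministic, non-inclusion is in $\Sigma_2^P$.*

*Proof.* Assume that all states are accepting, and let $V$ be the set of values of infinite runs of the product.

Every infinite run has the same value as a run $uv^\omega$. To see this, let $u$ be a prefix after which only transitions occur that are used infinitely often. Let $v$ be a closed continuation of $u$ that uses all of these transitions. The value of $uv^\omega$ is $\rho(u)^{D}$, where $D$ is the set of non-zero coordinates of $\rho(v)$.

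Hence, for given $D$, we have $\mathbf x\in V_D$ if and only if there are a state $t$, a path $u$ from the initial state to $t$, and a non-empty path $v$ from $t$ to $t$ with
$$\rho(v)_j\ge1\quad(j\in D),\qquad \rho(v)_j=0\ \text{ and }\ x_j=\rho(u)_j\quad(j\notin D).$$
So $V_D$ is guessable by Lemma 13.

Now guess $D$, and split it into the coordinates $D_1$ of $\mathcal A_1$ and $D_2$ of $\mathcal A_2$. By Lemma 3, the set
$$M=\{\mathbf x_2\mid(\mathbf x_1,\mathbf x_2)\in V_D\text{ for some }\mathbf x_1\in(C_1)_{D_1}\}$$
is guessable. The two languages intersect if and only if $M\cap(C_2)_{D_2}\ne\varnothing$ for some $D$, which is an NP test. If $\mathcal A_2$ has exactly one run on each word, inclusion fails if and only if $M\not\subseteq(C_2)_{D_2}$ for some $D$. Apply Corollary 12. ∎

Theorem 1 now follows. Its three items are Lemma 4, Lemma 8, and Lemmas 10 and 14. The statements on the other models are Lemma 5, Corollary 7, and Lemmas 8 and 9.

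For strong reset PA, one block of $\mathcal A_2$ may span arbitrarily many blocks of $\mathcal A_1$. We therefore need to handle the set $M^*$ of all finite sums of vectors from a set $M$.

**Lemma 15.** *If $M\subseteq\mathbb N^d$ is guessable, then so is $M^*$.*

*Proof.* Let $N$ be the bound of (F2) for the largest size that a system printed for $M$ can have. Then $r=2d\log_2(4dN)$ is polynomially bounded. We claim that every $\mathbf x\in M^*$ has the form
$$\mathbf x=\mathbf x_1+\dots+\mathbf x_k+\mu_1\mathbf c_1+\dots+\mu_\ell\mathbf c_\ell,\tag{2}$$
where $k,\ell\le r$, all $\mathbf x_i$ and $\mathbf c_i$ lie in $M$, all $\mu_i\in\mathbb N$, and the entries of the $\mathbf c_i$ are at most $N$.

Let $\mathbf x=\sum_j\mathbf y_j$ with $\mathbf y_j\in M$. By (F2), $\mathbf y_j\in C(\mathbf b_j,H_j)\subseteq M$ for some $\mathbf b_j$ and $H_j$ with entries at most $N$. By (F4), $\mathbf x-\sum_j\mathbf b_j$ is an $\mathbb N$-combination of at most $r$ vectors of $\bigcup_jH_j$. Add each of these vectors, with its coefficient, to one base $\mathbf b_j$ whose set $H_j$ contains it. At most $r$ bases are changed, and they become vectors $\mathbf x_1,\dots,\mathbf x_k\in M$. Applying (F4) to the sum of the unchanged bases gives (2).

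Conversely, every vector of the form (2) is in $M^*$. So the algorithm guesses $k$, $\ell$ and the $\mathbf c_i$, and verifies $\mathbf c_i\in M$ in NP. It then prints a system for each $\mathbf x_i\in M$ together with equation (2), which is linear in $\mathbf x$, the $\mathbf x_i$ and the $\mu_i$. ∎

**Lemma 16.** *For strong reset PA $\mathcal A_1,\mathcal A_2$ with $\mathcal A_2$ deterministic, non-inclusion is in $\Sigma_2^P$.*

*Proof.* Let $\mathcal A_2=(Q,\Sigma,q_0,\Delta,F,C_2)$. We build a *monitor* that picks the start or one reset of $\mathcal A_2$ and records the value collected until the next reset. Its states are pairs of a state in $Q$ and a *phase* $0$, $1$ or $2$. Both $(q_0,0)$ and $(q_0,1)$ are initial. Each $(p,a,\mathbf v,q)\in\Delta$ gives the following weighted $a$-transitions:

- $(p,0)\to(q,0)$ and $(p,2)\to(q,2)$, of weight $\mathbf 0$;
- if $q\notin F$, also $(p,1)\to(q,1)$ of weight $\mathbf v$;
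- if $q\in F$, also $(p,0)\to(q,1)$ of weight $\mathbf 0$ and $(p,1)\to(q,2)$ of weight $\mathbf v$.

The automaton $\mathcal A_2$ rejects a word if and only if it visits $F$ only finitely often or completes a block that is not good. Equivalently, some run of the monitor on that word

(∗) eventually stays in phase 1, or reaches phase 2 with total weight outside $C_2$.

Run $\mathcal A_1$ and the monitor in parallel. The resulting graph takes its values and accepting states, and hence its good blocks, from $\mathcal A_1$. It takes its phases and weights from the monitor. For states $s,t$ of this graph, let $M_{s,t}$ be the set of weights of good blocks from $s$ to $t$. Let $W_{s,t}$ be the set of weights of non-empty concatenations of good blocks from $s$ to $t$.

Both sets are guessable. The set $M_{s,t}$ is empty unless $t$ is accepting. In that case use Lemma 13, and require that the value lies in $C_1$ and that exactly one step of the path has an accepting target. For $W_{s,t}$, index unit vectors by pairs of states and put
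$$M=\{(\mathbf e_{p,q},\mathbf w)\mid p,q\text{ states},\ \mathbf w\in M_{p,q}\}.$$
Then $\mathbf w\in W_{s,t}$ if and only if $(\mathbf y,\mathbf w)\in M^*$ for the count vector $\mathbf y\neq\mathbf 0$ of some path from $s$ to $t$ in the complete directed graph, with loops, on the states. Lemmas 13 and 15 now apply.

We claim that inclusion fails if and only if there are an initial state $s$ and a state $t$ with $W_{t,t}\ne\varnothing$ such that

- $t$ is in phase 1 and $W_{s,t}\ne\varnothing$, or
- $t$ is in phase 2 and $W_{s,t}\not\subseteq C_2$.

A counterexample to inclusion gives an infinite concatenation of good blocks that starts in an initial state and satisfies (∗). Any state $t$ that ends infinitely many of these blocks is as required, since no weight is added in phase 2.

Conversely, follow a suitable concatenation of good blocks from $s$ to $t$, and then repeat one from $t$ to $t$ forever. The word read is accepted by $\mathcal A_1$. Phases never decrease, so the run remains in the phase of $t$ and satisfies (∗). Hence $\mathcal A_2$ rejects the word.

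After guessing $s$ and $t$, the non-emptiness tests are in NP, and $W_{s,t}\not\subseteq C_2$ is in $\Sigma_2^P$ by Corollary 12. ∎

Lemmas 10 and 16 prove Theorem 2.

## 7 Conclusion

Inclusion for deterministic limit PA and for deterministic strong reset PA reduces to the same question: is a guessable set contained in a slice of an explicitly given semi-linear set? Lemma 11 shows that a negative answer has a small witness, without computing a complement. Limit PA remain the only one of the eight deterministic models that is closed under the Boolean operations, and the only one for which all five decision problems are decidable. They share the ability to recognize all ω-regular languages with weak reset PA.
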